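\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\G{\mathsf{G}}
\def\T{\mathsf{T}}
\def\td{\tilde{d}}
\def\eps{\varepsilon}
\def\der{\mathrm{d}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Bias Dichotomy for Misspecified\\
Maximum Likelihood in Group Orbit Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximum likelihood estimation (MLE) in group orbit recovery when the latent group elements are wrongly modeled as uniform. Xu, Zhang and Singer found a dichotomy: the estimator is asymptotically unbiased without projection, while projection creates a bias that vanishes with the noise. We give a short, self-contained proof. Bias at low noise follows from two Cauchy--Schwarz inequalities, with no numerical verification, and extends to generic noise by continuation in one variable. For connected groups, bias can occur exactly when the Gram matrix of the projection fails to commute with the group. The bounds on its size follow from a single use of Jensen's inequality, which applies at every noise level and attains the endpoint exponents that the original bounds exclude.
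\end{abstract}

\section{Introduction}

We consider the estimation of a signal $\theta_*\in\R^d$ from independent copies of
\begin{equation}\label{eq:model}
Y=Pg\theta_*+\sigma\eps\in\R^{\td}.
\end{equation}
The matrix $P\in\R^{\td\times d}$ and a compact group $\G\subseteq\mathsf{O}(d)$ are known. The unobserved element $g\in\G$ has an unknown law $\Lambda_*$, the \emph{group measure}, and is independent of $\eps\sim\mathrm{N}(0,\Id_{\td})$.

In cryo-electron microscopy (cryo-EM), $g$ is the orientation of a molecule and $P$ is tomographic projection. Molecules have preferred orientations, yet the likelihood is usually computed as if $g$ followed the Haar measure $\Lambda_0$. The main result of Xu, Zhang and Singer~\cite{XZS} is a dichotomy for the effect of this error, stated in their Theorems 3.1, 3.6, 3.7, 3.9 and 3.17. We prove its three parts without using any result of~\cite{XZS}.

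\begin{enumerate}
\item \emph{No Bias Without Projection.} If $P=\Id$, the population objective does not depend on $\Lambda_*$. We use the same symmetry as~\cite{XZS}. Written as an equality in law, it needs no computation and covers every $P$ for which $P^\T P$ commutes with $\G$.

\item \emph{Existence of Bias.} For connected $\G$, every other $P$ admits bias generically. The argument in~\cite{XZS} needs a parametrization of $\G$, joint analyticity of a Gaussian integral in all its parameters, and one biased instance, found numerically for each model. We show instead that absence of bias traps one variance between a positive constant and $\td\sigma^2/2$, which is impossible for small $\sigma$. Only analyticity in $\sigma$ is then needed.

\item \emph{Size of the Bias.} The true projected orbit lies within root mean square distance $O(\sigma)$ of the estimated one. Jensen's inequality gives this directly. It replaces the splitting of the sample space, the chi-square tail bound and the separate upper and lower likelihood estimates of~\cite{XZS}. Both of their bias bounds follow with better exponents, as does their zero-noise limit.
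\end{enumerate}

Remarks~\ref{rem:generic} and~\ref{rem:rates} compare our statements with the originals, including the meaning of ``generic'' and the dependence of the constants. The joint estimator of $(\theta_*,\Lambda_*)$ proposed in~\cite{XZS} is separate from the dichotomy and is not treated here.

\subsection{Related Literature}

\paragraph*{Group Orbit Recovery} For uniform group elements, the sample complexity and the likelihood landscape are studied in~\cite{Bandeira,Fan}. Recent work treats non-uniform rotations~\cite{Bendory} and projected multi-reference alignment (MRA)~\cite{Balanov} by the method of moments. We know of no proof of the dichotomy other than that of~\cite{XZS}.

\paragraph*{Misspecification} The unprojected case is an instance of the classical removal of incidental parameters by invariance; see Moreira~\cite{Moreira}. A different modeling error in Gaussian mixtures, a wrong noise variance, is studied in~\cite{Serov}.

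\paragraph*{Estimation in Gaussian Noise} Our tools are classical. The upper variance bound adapts the proof that an unbiased Bayes estimator has zero risk, due to Blackwell and Girshick (see~\cite{BB}). The lower bound is the Cram\'er--Rao argument. Our use of Jensen's inequality is the easy half of the Donsker--Varadhan formula~\cite{DV}. Guo, Wu, Shamai and Verd\'u~\cite{GWSV} proved analyticity of the scalar minimum mean-square error in the noise level by bounding a complexified density from below. We follow that approach, with a change of variables that also appears in~\cite{Zhang}.

\subsection{Organization}
Section~\ref{sec:setup} defines the objective and Section~\ref{sec:theory} states the results. Section~\ref{sec:discussion} raises two questions. Theorem~\ref{thm:nobias} is proved where it is stated, and the other proofs are in Appendix~\ref{sec:proofs}.

\subsection{Notations}
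We write $\|\cdot\|$ for the Euclidean and operator norms, $\dist(x,A)$ for the distance from a point to a set, and $d_H$ for the Hausdorff distance. The density of $\mathrm{N}(0,\sigma^2\Id_{\td})$ is $\varphi_\sigma$. We set $M_\theta(g):=Pg\theta$ and call $M_\theta(\G)$ the \emph{projected orbit} of $\theta$. A statement holds for \emph{generic} values of a variable if it holds off the zero set of a non-zero real analytic function of that variable.

\section{Model Setup and Preliminaries}\label{sec:setup}

\subsection{Likelihood Formulation}
Let $\E_\Lambda$ denote expectation in \eqref{eq:model} when $g\sim\Lambda$, and put $X:=Pg\theta_*$. The misspecified density and its negative population log-likelihood are
\[
q_\theta(y):=\int_\G\varphi_\sigma(y-Pg\theta)\,\der\Lambda_0(g),
\qquad
\ell_\Lambda(\theta):=-\E_\Lambda\log q_\theta(Y).
\]
A \emph{misspecified MLE} is a global minimizer of $\ell_{\Lambda_*}$. Since $\G$ is compact, $|\log q_\theta(y)|$ grows at most quadratically in $y$ and $\nabla_\theta\log q_\theta(y)$ at most linearly, locally uniformly in $(\theta,\sigma)$. This justifies the differentiations under the integral sign below. It also shows that $\nabla\ell_\Lambda(\theta_*)$ is continuous in $(\theta_*,\sigma)$.

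The two sides of the dichotomy are separated by the condition
\begin{equation}\label{eq:commute}
\|Pgv\|=\|Pv\|\qquad\text{for all }g\in\G,\ v\in\R^d,
\end{equation}
which says that $P^\T P$ commutes with $\G$.

\subsection{Motivating Examples}\label{sec:examples}
Condition \eqref{eq:commute} holds for $P=\Id$. It fails whenever $\G$ moves a vector out of $\ker P$. This happens in both projected models of~\cite{XZS}, at every bandlimit $L\geq1$. In projected MRA, $P$ annihilates $\sin t$ but not its shift $\cos t$. In cryo-EM, integration along $x_3$ annihilates a degree-one basis function $x_3\psi(\|x\|)$ but not its rotation $x_1\psi(\|x\|)$.

\section{Theory}\label{sec:theory}

\subsection{Optimization Landscape Without Projection}

\begin{theorem}\label{thm:nobias}
Assume \eqref{eq:commute}. For every group measure $\Lambda$ and every $\sigma>0$, we have $\ell_\Lambda=\ell_{\Lambda_0}$, and $\theta_*$ is a global minimizer. If $P=\Id$, the global minimizers are exactly the points of $\G\theta_*$.
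\end{theorem}

\begin{proof}
Fix $g\in\G$. By \eqref{eq:commute}, $Pv\mapsto Pgv$ is a well-defined linear isometry on the range of $P$, so $Pg=UP$ for some orthogonal $U$. Invariance of $\Lambda_0$ gives $q_\theta\circ U=q_\theta$, and $Pg\theta_*+\sigma\eps$ has the law of $U(P\theta_*+\sigma\eps)$. Hence the law of $q_\theta(Pg\theta_*+\sigma\eps)$ does not depend on $g$, and $\ell_\Lambda=\ell_{\Lambda_0}$.

Next, $\ell_{\Lambda_0}(\theta)-\ell_{\Lambda_0}(\theta_*)=\mathrm{KL}(q_{\theta_*}\|q_\theta)\geq0$. Gaussian convolution is injective, so equality holds exactly when $Pg\theta$ and $Pg\theta_*$ have the same law for $g\sim\Lambda_0$. For $P=\Id$ this means $\G\theta=\G\theta_*$.
\end{proof}

The case $P=\Id$ is Theorem 3.1 and Corollary 3.3 of~\cite{XZS}.

\subsection{Global Minimizers With Projection}

\subsubsection{Existence of Bias}

Bias appears as soon as the norm of the projected signal depends on its orientation. To detect it, it is enough to differentiate the objective along the ray through $\theta_*$.

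\begin{theorem}\label{thm:bias}
Let $\G$ be connected, and fix $\theta_*$ such that $g\mapsto\|Pg\theta_*\|$ is not constant. For all sufficiently small $\sigma^2$, and also for generic $\sigma^2\in(0,\infty)$, there is a group measure $\Lambda_*$ with
\[
\tfrac12\leq\der\Lambda_*/\der\Lambda_0\leq\tfrac32
\qquad\text{and}\qquad
\nabla\ell_{\Lambda_*}(\theta_*)\neq0.
\]
In particular, $\theta_*$ does not minimize $\ell_{\Lambda_*}$.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
For connected $\G$, the following are equivalent.
\begin{itemize}
\item[(1)] $\nabla\ell_{\Lambda_*}(\theta_*)\neq0$ for at least one triple $(\theta_*,\sigma^2,\Lambda_*)$.
\item[(2)] $P^\T P$ does not commute with $\G$.
\item[(3)] For generic $\theta_*$, and for generic $\sigma^2$ given $\theta_*$, some $\Lambda_*$ has $\nabla\ell_{\Lambda_*}(\theta_*)\neq0$.
\end{itemize}
In that case, the pairs $(\theta_*,\sigma^2)$ that admit no such $\Lambda_*$ form a closed Lebesgue-null subset of $\R^d\times(0,\infty)$.
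\end{corollary}

Theorem 3.6 of~\cite{XZS}, where $\G$ is also connected, is the implication (1)$\Rightarrow$(3). Indeed, the function $H$ that is assumed there to be non-zero somewhere equals $\sigma^2\nabla\ell_\Lambda(\theta_*)$ for a point mass $\Lambda$. By (2) and Section~\ref{sec:examples}, the hypothesis holds for projected MRA and cryo-EM.

\begin{remark}\label{rem:generic}
We read ``generic $\theta_*$ and $\sigma^2$'' one variable at a time. We also obtain a null set of exceptional pairs, which is how the proof in~\cite{XZS} expresses genericity. We do not claim that this set lies in the zero set of a jointly analytic function. The argument in~\cite{XZS} would give that, but it infers analyticity of the expectation $H$ from analyticity of its integrand, and this inference is not valid.

For example, let $\mathsf{SO}(2)$ rotate the last two coordinates of $\R^3$ by a uniform angle $u$. Take $P=(1,1,0)$, $\theta_*=(1,r,0)^\T$ and $\sigma=1$, so that $X=1+r\cos u$. With $\hat X=\E[X\mid Y]$, the first coordinate of $H$ is $\E[\hat X-X\mid u]$. Its average against $X$ is $-\E(X-\hat X)^2$. By~\cite[Theorem 1.1]{Zhang}, the minimum mean-square error of a bounded non-constant input is not analytic at zero signal-to-noise ratio, so this average is not analytic at $r=0$. None of our proofs uses this example.
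\end{remark}

\subsubsection{Bias Quantification}

The next two results hold for every compact $\G$.

\begin{theorem}\label{thm:size}
Assume $0<C_1\leq\der\Lambda_*/\der\Lambda_0\leq C_2$, and put $B:=(5\td+8\log C_2)/C_1$. Let $\sigma>0$, and let $\theta$ satisfy $\ell_{\Lambda_*}(\theta)\leq\ell_{\Lambda_*}(\theta_*)$, as every misspecified MLE does. Then
\begin{equation}\label{eq:size}
\int_\G\dist\big(Pg\theta_*,M_\theta(\G)\big)^2\,\der\Lambda_0(g)\leq B\sigma^2.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:rates}
In the setting of Theorem~\ref{thm:size}, for every $s>0$,
\begin{equation}\label{eq:measure}
\Lambda_0\big\{g:\dist(Pg\theta_*,M_\theta(\G))>s\big\}\leq B\sigma^2/s^2.
\end{equation}
Suppose further that $\Lambda_0\{g':\|g'-g\|\leq\eta\}\geq c_0\eta^\gamma$ for all $g\in\G$ and $\eta\in(0,1)$, where $c_0,\gamma>0$. Then, with $\rho:=\|P\|\|\theta_*\|$ and a constant $C=C(B,c_0,\gamma)$,
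\begin{equation}\label{eq:hausdorff}
\max_{g\in\G}\dist\big(Pg\theta_*,M_\theta(\G)\big)
\leq C\big(\sigma+\rho^{\gamma/(\gamma+2)}\sigma^{2/(\gamma+2)}\big).
\end{equation}
\end{corollary}

\begin{remark}\label{rem:rates}
For small $\sigma$, Theorem 3.7 of~\cite{XZS} bounds the left side of \eqref{eq:measure} by $\sigma^{2-\alpha}$, where $0<\alpha<2$. Their Theorem 3.9 bounds the left side of \eqref{eq:hausdorff} by $\td^{1/2}\sigma^{1-\alpha}$, where $\gamma/(\gamma+2)<\alpha<1$. Our right sides are of smaller order as $\sigma\to0$, so both theorems follow. The threshold on $\sigma$ is independent of $\theta_*$ in the first. In the second it depends on $\|\theta_*\|$. This is also so in the original proof, although the original statement does not list that dependence.
\end{remark}

\subsubsection{\texorpdfstring{Vanishing Bias as $\sigma\to0$}{Vanishing Bias as sigma tends to 0}}

\begin{theorem}\label{thm:limit}
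Let $\G$ be connected and let $\Lambda_*$ be as in Theorem~\ref{thm:size}. Suppose that misspecified MLEs $\hat\theta_n$ at noise levels $\sigma_n\to0$ converge to $\bar\theta$. If $M_{\theta_*}$ and $M_{\bar\theta}$ are injective, then
\[
M_{\bar\theta}(\G)=M_{\theta_*}(\G)
\qquad\text{and}\qquad
d_H\big(M_{\hat\theta_n}(\G),M_{\theta_*}(\G)\big)\to0.
\]
Moreover, $M_\theta$ is injective for generic $\theta$ if $P$ is onto and, with $\dim\emptyset=-\infty$,
\begin{equation}\label{eq:dim}
\td>\dim\G+k+\dim\{g\in\G\setminus\{\Id\}:\dim\ker(g-\Id)\geq k\}
\quad\text{for all }k\geq0.
\end{equation}
\end{theorem}

This is Theorem 3.17 of~\cite{XZS}. Once \eqref{eq:size} is known, its proof follows theirs, and we include it for completeness.

\section{Discussion}\label{sec:discussion}

For connected groups, the uniform model is safe for all signals and group measures precisely when $P^\T P$ commutes with the group. Two questions remain. Theorem~\ref{thm:bias} leaves room for a discrete set of exceptional noise levels, and we do not know whether this set is always empty. We also do not know whether the exponent $2/(\gamma+2)$ in \eqref{eq:hausdorff} is optimal.

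\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Theorem~\ref{thm:bias} and Corollary~\ref{cor:dichotomy}}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Write $\E=\E_{\Lambda_0}$, and let $\mu$ be the law of $X$ under $\Lambda_0$. Define
\[
S(y):=\sigma\,\partial_r\log q_{r\theta_*}(y)\big|_{r=1},
\qquad
h_\sigma(g):=\int S(y)\,\varphi_\sigma(y-Pg\theta_*)\,\der y.
\]
Bayes' formula gives $S(Y)=\E[\langle X,\eps\rangle\mid Y]$. So $h_\sigma(g)=\E[S(Y)\mid g]$ is a continuous function with Haar mean zero. For every $\Lambda$,
\[
\sigma\langle\theta_*,\nabla\ell_\Lambda(\theta_*)\rangle=-\int_\G h_\sigma\,\der\Lambda.
\]
If $h_\sigma\not\equiv0$, the measure with density $1+h_\sigma/(2\max|h_\sigma|)$ makes this quantity negative. It remains to show that $h_\sigma\not\equiv0$ for the stated values of $\sigma$.

\medskip
\emph{Small noise.} For $A$ in the Lie algebra of $\G$, let $V:=PgA\theta_*$. The derivative of $\|X\|^2$ along $s\mapsto ge^{sA}$ at $s=0$ is $2\langle X,V\rangle$. Since $\G$ is connected and $\|X\|$ is not constant, we can fix $A$ with $\kappa:=\E\langle X,V\rangle^2>0$. We scale $A$ so that $\|V\|\leq1$ on $\G$. Note that $\kappa$ does not depend on $\sigma$.

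Suppose $h_\sigma\equiv0$. Then the residual $R:=\langle X,\eps\rangle-S(Y)$ satisfies both $\E[R\mid Y]=0$ and $\E[R\mid g]=0$. It is therefore orthogonal to $S(Y)$, $\|Y\|^2$, $\|X\|^2$ and constants. Since $2\sigma\langle X,\eps\rangle=\|Y\|^2-\|X\|^2-\sigma^2\|\eps\|^2$, Cauchy--Schwarz gives
\[
\E R^2=\E[R\langle X,\eps\rangle]
=-\frac\sigma2\,\E\big[R(\|\eps\|^2-\td)\big]
\leq\frac\sigma2\sqrt{2\td\;\E R^2}.
\]
On the other hand, differentiating $h_\sigma(ge^{sA})=0$ at $s=0$ gives $\E[S(Y)\langle V,\eps\rangle\mid g]=0$. By Cauchy--Schwarz again,
\[
\langle X,V\rangle^2=\big(\E[R\langle V,\eps\rangle\mid g]\big)^2\leq\E[R^2\mid g].
\]
The two displays yield $\kappa\leq\E R^2\leq\td\sigma^2/2$. Hence $h_\sigma\not\equiv0$ whenever $\sigma^2<2\kappa/\td$.

\medskip
\emph{Generic noise.} Fix $g_1$ such that $h_\sigma(g_1)\neq0$ for some $\sigma$. It suffices to show that $\sigma h_\sigma(g_1)$ is real analytic in $t=\sigma^{-2}>0$. Put $K_t(x,w):=\exp(\langle x,w\rangle-t\|x\|^2/2)$. Substituting $w=ty$, we get
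\[
\sigma h_\sigma(g_1)=\int_{\R^{\td}}
\frac{\int\big(\langle x,w\rangle/t-\|x\|^2\big)K_t(x,w)\,\der\mu(x)}
{\int K_t(x,w)\,\der\mu(x)}\;
K_t(Pg_1\theta_*,w)\,\frac{e^{-\|w\|^2/(2t)}}{(2\pi t)^{\td/2}}\,\der w.
\]
On the support of $\mu$ we have $\|x\|\leq\rho:=\|P\|\|\theta_*\|$. Let $t$ be complex, with $\operatorname{Re}t>0$ and $|\operatorname{Im}t|<2/\rho^2$. Then $|\arg K_t|<1$, so $\operatorname{Re}K_t\geq|K_t|/2$. The ratio of integrals is thus holomorphic in $t$ and bounded in modulus by $2(\rho\|w\|/|t|+\rho^2)$. Since $\operatorname{Re}(1/t)>0$, the whole integrand has Gaussian decay in $w$, locally uniformly in $t$. The integral is therefore holomorphic on this half-strip.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Theorem~\ref{thm:nobias} gives (1)$\Rightarrow$(2), and (3)$\Rightarrow$(1) is clear. Under (2), the quadratic form $v\mapsto\|Pg_0v\|^2-\|Pv\|^2$ is non-zero for some $g_0\in\G$. Theorem~\ref{thm:bias} applies to every $\theta_*$ off its zero set, which gives (3). The set of exceptional pairs is the intersection over $\Lambda$ of the closed sets $\{\nabla\ell_\Lambda(\theta_*)=0\}$. It is null by (3) and Fubini's theorem.
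\end{proof}

\subsection{Proofs of Theorem~\ref{thm:size} and Corollary~\ref{cor:rates}}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Write $\E=\E_{\Lambda_*}$ and $D(y):=\dist(y,M_\theta(\G))$, and let $p$ be the density of $Y$. Since $p\leq C_2q_{\theta_*}$, the hypothesis on $\theta$ gives $\E\log(q_\theta/p)(Y)\geq-\log C_2$. Also $D(Pg\theta+\sigma\eps)\leq\sigma\|\eps\|$ for every $g$, so $\int q_\theta\,e^{D^2/(4\sigma^2)}\leq\E e^{\|\eps\|^2/4}=2^{\td/2}$. By Jensen's inequality,
\[
\frac{\E D(Y)^2}{4\sigma^2}-\log C_2
\leq\E\log\frac{q_\theta(Y)\,e^{D(Y)^2/(4\sigma^2)}}{p(Y)}
\leq\log\int q_\theta\,e^{D^2/(4\sigma^2)}
\leq\frac{\td}{2}\log2.
\]
As $D(X)\leq D(Y)+\sigma\|\eps\|$, we obtain $\E D(X)^2\leq2\E D(Y)^2+2\td\sigma^2\leq(5\td+8\log C_2)\sigma^2$. Now use $\Lambda_0\leq\Lambda_*/C_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Markov's inequality gives \eqref{eq:measure}. Let the maximum in \eqref{eq:hausdorff} be $\delta>0$, attained at $g_0$. The function $g\mapsto D(Pg\theta_*)$ is $\rho$-Lipschitz, so it is at least $\delta/2$ on the ball about $g_0$ of radius $\eta=\delta/(2\rho+2\delta)<1$. By \eqref{eq:size}, $c_0\eta^\gamma\delta^2/4\leq B\sigma^2$. If $\delta\geq\rho$ then $\eta\geq1/4$, and otherwise $\eta\geq\delta/(4\rho)$. These two cases give the two terms of \eqref{eq:hausdorff}.
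\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}

\begin{proof}
We have $d_H(M_{\hat\theta_n}(\G),M_{\bar\theta}(\G))\leq\|P\|\|\hat\theta_n-\bar\theta\|\to0$. Passing to the limit shows that the integral in \eqref{eq:size} vanishes at $\theta=\bar\theta$. Its integrand is continuous and $\Lambda_0$ has full support, so $M_{\theta_*}(\G)\subseteq M_{\bar\theta}(\G)$. Thus $M_{\bar\theta}^{-1}\circ M_{\theta_*}$ is a continuous injection of the compact manifold $\G$ into itself. By Brouwer's invariance of domain, a continuous injection between boundaryless manifolds of equal dimension is open. The image is therefore open and compact, so it is all of the connected group $\G$. This proves $M_{\bar\theta}(\G)=M_{\theta_*}(\G)$ and the convergence.

For the last claim, recall that a compact matrix group is a real algebraic set. The pairs $g_1\neq g_2$ with $\dim\ker(g_2^{-1}g_1-\Id)=k$ form a semialgebraic set, whose dimension is less than $\td-k$ by \eqref{eq:dim}. For each such pair, $\ker P(g_1-g_2)$ has dimension at most $k+d-\td$. The union of these kernels, over all pairs and all $k\leq d$, is thus semialgebraic of dimension less than $d$. It lies in the zero set of a non-zero polynomial, and $M_\theta$ is injective for every $\theta$ outside it.
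\end{proof}

\begin{thebibliography}{99}

\bibitem{Balanov}
A.~Balanov, J.~Katz, T.~Bendory, and D.~Edidin.
Projected multi-reference alignment. arXiv:2605.25533, 2026.

\bibitem{Bandeira}
A.~S. Bandeira, B.~Blum-Smith, J.~Kileel, J.~Niles-Weed, A.~Perry, and A.~S. Wein.
Estimation under group actions: recovering orbits from invariants.
\emph{Applied and Computational Harmonic Analysis}, 2023.

\bibitem{Bendory}
T.~Bendory, D.~Edidin, J.~Katz, S.~Kreymer, and N.~Sharon.
Provable orbit recovery over SO(3) from the non-uniform second moment. arXiv:2602.20590, 2026.

\bibitem{BB}
P.~J. Bickel and D.~Blackwell.
A note on Bayes estimates.
\emph{The Annals of Mathematical Statistics}, 38(6):1907--1911, 1967.

\bibitem{DV}
M.~D. Donsker and S.~R.~S. Varadhan.
Asymptotic evaluation of certain Markov process expectations for large time, IV.
\emph{Communications on Pure and Applied Mathematics}, 36(2):183--212, 1983.

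\bibitem{Fan}
Z.~Fan, R.~R. Lederman, Y.~Sun, T.~Wang, and S.~Xu.
Maximum likelihood for high-noise group orbit estimation and single-particle cryo-EM.
\emph{The Annals of Statistics}, 52(1):52--77, 2024.

\bibitem{GWSV}
D.~Guo, Y.~Wu, S.~Shamai, and S.~Verd\'u.
Estimation in Gaussian noise: properties of the minimum mean-square error.
\emph{IEEE Transactions on Information Theory}, 57(4):2371--2385, 2011.

\bibitem{Moreira}
M.~J. Moreira.
A maximum likelihood method for the incidental parameter problem.
\emph{The Annals of Statistics}, 37(6A):3660--3696, 2009.

\bibitem{Serov}
V.~Serov, A.~Balanov, and T.~Bendory.
The interplay of signal-to-noise ratio and variance misspecification in Gaussian mixtures. arXiv:2605.02448, 2026.

\bibitem{XZS}
S.~Xu, A.~Y. Zhang, and A.~Singer.
Misspecified maximum likelihood estimation for non-uniform group orbit recovery. arXiv:2509.22945, 2025.

\bibitem{Zhang}
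Y.~Zhang.
Zero-SNR analyticity of the scalar MMSE is equivalent to Gaussianity. arXiv:2609.15048, 2026.

\end{thebibliography}

\end{document}
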